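\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\NAnu}{\mathrm{NA}_{\mathrm{nu}}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\newcommand{\iten}{\mathbin{\widehat{\otimes}_\varepsilon}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Projective norm-attainment and extreme functionals]{Projective norm-attainment and the number of extreme functionals}
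\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every nuclear operator from a Banach space $X$ into every dual space attains its nuclear norm if and only if, for each separable subspace $E$ of $X$, the ball $B_{E^*}$ has countably many extreme points up to rotations. This replaces the sufficient condition of II-polyhedrality, due to Han, Kim, Mart\'in and Rueda Zoca, by a necessary and sufficient one. We also find the exact condition for reflexive ranges and show that it is strictly weaker. For arbitrary ranges, we prove that the spaces $\ell_1(\Gamma)$ are the only Banach spaces $Z$ such that all elements of all products $Z\pten W$ attain their norm, and that nuclear norm-attaining operators on a two-dimensional space need not be dense. Finally, the approximation property cannot be omitted from the tensor form of the main theorem, even for subspaces of $c_0$.
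\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are non-zero, and they are real or complex unless we say otherwise. Subspaces are closed, and $\T$ is the set of scalars of modulus one. We write $B_X$, $S_X$ and $X^*$ for the unit ball, the unit sphere and the dual of $X$, and $\Ext(B_X)$ for the set of extreme points of $B_X$. Recall that $X$ is \emph{Asplund} if its separable subspaces have separable duals or, equivalently, if $X^*$ has the Radon--Nikod\'ym property (RNP).

The classical theory of norm-attainment asks when the supremum defining an operator norm is a maximum. Dantas, Jung, Rold\'an and Rueda Zoca \cite{DJRR} began the systematic study of the predual question, which concerns an infimum. Call $\sum_n\|z_n\|\|w_n\|$ the \emph{cost} of a series $\sum_n z_n\otimes w_n$. The norm $\|u\|_\pi$ of an element of the projective tensor product $Z\pten W$ is the infimum of the costs of its representations, and $\NA(Z\pten W)$ is the set of those $u$ for which the infimum is attained. In the same way, the norm $\|T\|_{\mathrm{nu}}$ of a nuclear operator $T\in\mathcal N(X,W)$ is the infimum of the costs of the representations $T=\sum_nx_n^*\otimes w_n$, and $\NAnu(X,W)$ is the set of those $T$ for which it is attained. The canonical quotient map $J\colon X^*\pten W\to\mathcal N(X,W)$ is an isometry when $X^*$ or $W$ has the approximation property (AP), and then the two notions agree. Our reference for these matters is \cite{Rya}.

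Several conditions on one factor are known to force all tensors to attain their norm. This happens in $\ell_1(\Gamma)\pten W$ for every $W$ \cite[Proposition 3.6]{DJRR}, and in $Z\pten Y^*$ when $Z$ is finite-dimensional and polyhedral \cite[Theorem 4.1]{DGJR}. If $X^*$ or $Y^*$ has the AP, it happens in $X^*\pten Y^*$ in two more general situations. Garc\'ia-Lirola, Guerrero-Viu and Rueda Zoca \cite[Theorem 3.4]{GGR} proved it when $X$ is a subspace of an isometric predual of $\ell_1(\Gamma)$. Han, Kim, Mart\'in and Rueda Zoca \cite[Theorems 3.3 and 3.4]{HKMR} proved it when $X$ is \emph{II-polyhedral}, that is, when the $w^*$-cluster points of $\Ext(B_{X^*})$ belong to $rB_{X^*}$ for some $r<1$. For such $X$ they also obtained $\NAnu(X,Y^*)=\mathcal N(X,Y^*)$ without the AP.

Less is known in the converse direction. For separable $X$, attainment in $X^*\pten W$ for all $W$ implies that $B_{X^*}$ is the closed convex hull of its exposed points \cite[Section 3]{GGR}. Non-attaining tensors have been found in $L_1(\mu)\pten Z$ for strictly convex $Z$ \cite{GG}, in $\ell_p\pten\ell_q$ for $\frac1p+\frac1q<1$ \cite[Example 2.7]{HKMR}, and in $Z\pten Z$ for a suitable renorming $Z$ of any infinite-dimensional space \cite{Jung}. Our purpose is to close the gap between the sufficient and the necessary conditions.

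Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}. It shows that the following two statements about a Banach space $X$ are equivalent:
\begin{itemize}
\item $\NAnu(X,Y^*)=\mathcal N(X,Y^*)$ for every Banach space $Y$;
\item $\Ext(B_{E^*})$ is countable up to rotations for every separable subspace $E$ of $X$.
\end{itemize}
The two theorems of \cite{GGR} and \cite{HKMR} quoted above are special cases. Theorem~\ref{thm:asplund} solves the same problem when $Y$ runs through the Asplund spaces, or through the reflexive ones. There one has to count only the extreme points supported by a given separable subspace of $E^{**}$. If this weaker condition fails, then \emph{every} infinite-dimensional $Y$ can be renormed, with arbitrarily small distortion, so that attainment fails. Example~\ref{ex:c0} separates the two conditions, and so gives full attainment for a space to which neither of the earlier theorems applies.

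The remaining sections examine the other two hypotheses of \cite[Theorem 3.4]{HKMR}. In Section~\ref{sec:range} the second factor need not be a dual. It is observed in \cite[Section 3]{GGR} that the spaces $\ell_1(\Gamma)$ are the only known $Z$ with $\NA(Z\pten W)=Z\pten W$ for all $W$, and we prove that there are no others (Theorem~\ref{thm:l1}). For finite-dimensional $Z$, even density for all $W$ forces $Z\equiv\ell_1^n$ (Theorem~\ref{thm:nondense}). In particular, $\NAnu(X,W)$ is not always dense in $\mathcal N(X,W)$. In Section~\ref{sec:AP} we show that the AP cannot be removed from the results on tensors (Theorem~\ref{thm:AP}).

\subsection{Notation and standard facts}
Let $\mathcal I(X,Y^*)\equiv(X\iten Y)^*$ be the space of integral operators, whose norm satisfies $\|\cdot\|_{\mathcal I}\leq\|\cdot\|_{\mathrm{nu}}$. Put $\Omega=(B_{X^*},w^*)\times(B_{Y^*},w^*)$. A measure $\mu$ on $\Omega$ \emph{represents} $T$ if $\langle Tx,y\rangle=\int x^*(x)y^*(y)\,d\mu$ for all $x$ and $y$. The unit ball of $\mathcal I(X,Y^*)$ is the $w^*$-closed convex hull of the $w^*$-compact set $\{x^*\otimes y^*\colon (x^*,y^*)\in\Omega\}$. Hence each of its elements is represented by a Radon probability measure.

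A tensor $u=\sum_nz_n\otimes y_n^*\in Z\pten Y^*$ induces the operator $\widehat u\colon Y\to Z$ given by $\widehat u(y)=\sum_ny_n^*(y)z_n$. When $Z=X^*$, a series represents $\widehat u$ if and only if it represents $Ju$.

We write $\Delta=\{0,1\}^{\N}$, $\lambda$ for its Haar probability, and $\mathcal M(\Delta)=C(\Delta)^*$. In this context $s$ denotes a finite, possibly empty, sequence of zeros and ones, $|s|$ is its length, and $[s]\subset\Delta$ is the set of its infinite extensions. The first $n$ terms of a sequence $t$ are denoted by $t|n$.

The following facts are used repeatedly.
\begin{itemize}
\item[(F1)] If $z\in\Ext(B_Z)$ and $z=\sum_kc_k\zeta_k$ with $\zeta_k\in B_Z$ and $\sum_k|c_k|\leq1$, then $\zeta_k\in\T z$ whenever $c_k\neq0$.
\item[(F2)] If $E$ is a subspace of $X$, then every element of $\Ext(B_{E^*})$ extends to an element of $\Ext(B_{X^*})$.
\item[(F3)] If $X$ is separable, then $\Ext(B_{X^*})$ is a $w^*$-$G_\delta$ subset of $B_{X^*}$.
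\end{itemize}

\section{Extreme functionals and nuclear norm-attainment}\label{sec:main}

A set of vectors is \emph{essentially countable} if it is contained in $\T D$ for a countable set $D$. For a subspace $V$ of $X^{**}$, let
$$\Ext_V(B_{X^*})=\{x^*\in\Ext(B_{X^*})\colon v(x^*)=1\text{ for some }v\in B_V\}.$$

\begin{definition}
A Banach space $X$ has \emph{property} (CE) if $\Ext(B_{E^*})$ is essentially countable for every separable subspace $E\subset X$. It has \emph{property} (wCE) if $\Ext_V(B_{E^*})$ is essentially countable for all separable subspaces $E\subset X$ and $V\subset E^{**}$.
\end{definition}

Clearly (CE) implies (wCE), and both pass to subspaces. By (F2), if $E$ witnesses the failure of either property, then so does every larger separable subspace. In particular, for separable $X$ it is enough to consider $E=X$.

We need two known results. The first is due to Sims and Yost \cite{SY}; see also \cite{Abr}.

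\begin{lemma}\label{lem:SY}
Let $E_0\subset X$ and $F\subset X^*$ be separable subspaces. There are a separable subspace $E$ with $E_0\subset E\subset X$ and a linear isometry $\varphi\colon E^*\to X^*$ such that $(\varphi e^*)|_E=e^*$ for all $e^*\in E^*$ and $F\subset\varphi(E^*)$.
\end{lemma}

The second is the theorem of Rod\'e \cite{Rod} (see also \cite{God}): a real Banach space has separable dual if there is a norm-separable subset of its dual sphere on which every vector attains its norm. By the Krein--Milman theorem, every $x\in E$ attains its norm on $\Ext_E(B_{E^*})$. Taking real parts in the complex case, we obtain the following.

\begin{lemma}\label{lem:rode}
If $E$ is separable and $\Ext_E(B_{E^*})$ is essentially countable, then $E^*$ is separable. In particular, spaces with \textup{(wCE)} are Asplund.
\end{lemma}

\subsection{Sufficiency}
In \cite{HKMR}, II-polyhedrality is used to carry a representing measure to the extreme points and then to split it into countably many pieces. We follow the same plan. The first step needs no geometric assumption, because the usual proof of Choquet's theorem \cite[Section 3]{Phe} works with a parameter.

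\begin{lemma}\label{lem:choquet}
Let $X$ and $Y$ be separable and let $T\in\mathcal I(X,Y^*)$ have norm one. Then $T$ is represented by a probability measure concentrated on $\Ext(B_{X^*})\times B_{Y^*}$.
\end{lemma}

\begin{proof}
Let $(x_n)$ be dense in $B_X$ and put $q(x^*)=\sum_n2^{-n}|x^*(x_n)|^2$. This function is $w^*$-continuous on bounded sets and vanishes only at $0$. The probabilities representing $T$ form a non-empty $w^*$-compact set, so one of them, say $\mu$, maximizes $\int q(x^*)\,d\mu$. For $j\in\N$ consider the compact set
$$D_j=\{(a,b,y^*)\in B_{X^*}\times B_{X^*}\times B_{Y^*}\colon q(a-b)\geq1/j\}$$
and its image $L_j\subset\Omega$ under the map $(a,b,y^*)\mapsto(\frac{a+b}2,y^*)$. The union of the sets $L_j$ is the complement of $\Ext(B_{X^*})\times B_{Y^*}$.

As $D_j\to L_j$ is a continuous surjection of compact spaces, $\mu|_{L_j}$ is the image of a positive measure $\nu$ on $D_j$. Let $\nu_1$ and $\nu_2$ be the images of $\nu$ under $(a,b,y^*)\mapsto(a,y^*)$ and $(a,b,y^*)\mapsto(b,y^*)$. Then $\mu'=\mu-\mu|_{L_j}+\frac12(\nu_1+\nu_2)$ is a probability which represents $T$. By maximality and the parallelogram law,
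$$0\geq\int q\,d\mu'-\int q\,d\mu=\frac14\int q(a-b)\,d\nu\geq\frac{\mu(L_j)}{4j}.$$
Thus $\mu(L_j)=0$ for all $j$.
\end{proof}

\begin{prop}\label{prop:suff}
Suppose that $X$ has \textup{(CE)} and $Y$ is arbitrary, or that $X$ has \textup{(wCE)} and $Y$ is Asplund. Then every $T\in\mathcal I(X,Y^*)$ has a nuclear representation of cost $\|T\|_{\mathcal I}$.
\end{prop}

\begin{proof}
Since $\|T\|_{\mathcal I}\leq\|T\|_{\mathrm{nu}}$, a representation of cost at most $\|T\|_{\mathcal I}$ suffices.

\emph{Claim 1. We may assume that $X$ and $Y$ are separable.}
By Lemma~\ref{lem:rode}, $X^*$ has the RNP, so integral forms on $X\times Y$ are nuclear \cite[p.~524, Corollary 1]{DF}. Hence $T$ and its transpose $T^t\colon Y\to X^*$ have separable ranges. Take $E$ and $\varphi$ from Lemma~\ref{lem:SY} with $T^t(Y)\subset\varphi(E^*)$, so that $T^ty=\varphi((T^ty)|_E)$ for all $y$. Any representation $T|_E=\sum_ne_n^*\otimes y_n^*$ then gives a representation $T=\sum_n\varphi(e_n^*)\otimes y_n^*$ of the same cost. As $\|T|_E\|_{\mathcal I}\leq\|T\|_{\mathcal I}$, we may replace $X$ by $E$. The same argument in the second variable replaces $Y$ by a separable subspace. The hypotheses pass to these subspaces.

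Now let $\|T\|_{\mathcal I}=1$ and take $\mu$ from Lemma~\ref{lem:choquet}.

\emph{Claim 2. The measure $\mu$ is concentrated on $\T D\times B_{Y^*}$ for a countable set $D\subset S_{X^*}$.}
Under (CE) this is immediate. In the second case $X^*$ and $Y^*$ are separable, so their norm and $w^*$ Borel sets agree. The map $(x^*,y^*)\mapsto x^*\otimes y^*\in\mathcal I(X,Y^*)$ is then bounded, Borel and separably valued. It is therefore Bochner integrable, and its integral is $T$. Choose $\Phi\in\mathcal I(X,Y^*)^*$ with $\|\Phi\|=\Phi(T)=1$. Then $\Phi(x^*\otimes y^*)=1$ for $\mu$-almost all $(x^*,y^*)$. The formula $(Sy^*)(x^*)=\Phi(x^*\otimes y^*)$ defines a contraction $S\colon Y^*\to X^{**}$, and $V=\overline{S(Y^*)}$ is separable. We have shown that $x^*\in\Ext_V(B_{X^*})$ almost everywhere, so (wCE) gives the claim.

Write $\T D$ as a disjoint union of orbits $\T x_n^*$. On $\Omega_n=\T x_n^*\times B_{Y^*}$ we have $x^*=\theta_n(x^*)x_n^*$ with $\theta_n$ continuous and unimodular. Define $y_n^*\in Y^*$ by
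$$y_n^*(y)=\int_{\Omega_n}\theta_n(x^*)y^*(y)\,d\mu.$$
Then $T=\sum_nx_n^*\otimes y_n^*$ and $\sum_n\|y_n^*\|\leq\sum_n\mu(\Omega_n)=1$.
\end{proof}

\subsection{Necessity}
The obstruction to attainment is a Cantor set of extreme functionals. The next lemma is a version for extreme points of a fact proved in \cite[Theorem 3.2]{GG} for strictly convex spaces.

\begin{lemma}\label{lem:rigid}
Let $X$ be separable, and let $f\colon\Delta\to\Ext(B_{X^*})$ be $w^*$-continuous with $f(t)\notin\T f(t')$ for $t\neq t'$. Define $m(A)\in X^*$ by $m(A)(x)=\int_Af(t)(x)\,d\lambda(t)$. Then there are no $x_k^*\in B_{X^*}$ and $\nu_k\in\mathcal M(\Delta)$ such that $\sum_k\|\nu_k\|\leq1$ and $m([s])=\sum_k\nu_k([s])x_k^*$ for all $s$.
\end{lemma}

\begin{proof}
Suppose that they exist, and let $h_k$ be the density of the $\lambda$-absolutely continuous part of $\nu_k$. For each $x$, the measures $f(\cdot)(x)\lambda$ and $\sum_kx_k^*(x)\nu_k$ agree on the sets $[s]$, so they are equal. Taking absolutely continuous parts and letting $x$ run through a countable dense set, we get $f(t)=\sum_kh_k(t)x_k^*$ for almost all $t$. Thus $\sum_k|h_k|\geq1$ almost everywhere. The integral of this sum is at most $1$, so equality holds almost everywhere. By (F1), $f(t)\in\bigcup_k\T x_k^*$ for almost all $t$. This is impossible, since only countably many $t$ have this property.
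\end{proof}

Such Cantor sets are produced by the standard perfect set argument, which also allows us to make them as thin as we wish.

\begin{lemma}\label{lem:cantor}
Let $P$ be a Polish space, and let $\rho\colon P\to(S_{X^*},w^*)$ be a continuous map whose range is not essentially countable. Let $\gamma$ be a continuous map from $P$ to a Banach space, and let $\eta_n>0$ for $n\geq0$. Then there is a continuous $c\colon\Delta\to P$ such that $\rho(c(t))\notin\T\rho(c(t'))$ for $t\neq t'$, and $\|\gamma(c(t))-\gamma(c(t'))\|\leq\eta_n$ whenever $t|n=t'|n$.
\end{lemma}

\begin{proof}
Remove from $P$ all open sets with essentially countable image under $\rho$. By the Lindel\"of property their union has essentially countable image. So the remainder $P_0$ is closed and non-empty, and every non-empty relatively open subset of $P_0$ contains two points with non-proportional images. Since the relation $a\in\T b$ is $w^*$-closed, such points have neighbourhoods $U,U'$ with $\rho(U)\cap\T\rho(U')=\emptyset$.

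Fix a complete metric on $P$. By induction we choose non-empty relatively open sets $U_s\subset P_0$ such that
$$\overline{U_{s0}}\cup\overline{U_{s1}}\subset U_s,\qquad \rho(U_{s0})\cap\T\rho(U_{s1})=\emptyset,$$
the diameter of $U_s$ is at most $2^{-|s|}$, and that of $\gamma(U_s)$ is at most $\eta_{|s|}$. Let $c(t)$ be the only point of $\bigcap_nU_{t|n}$.
\end{proof}

We now construct the range spaces. The construction places a copy of a simplex of probability measures in the unit sphere, as does Jung's renorming \cite[Section 2]{Jung}. Here the other factor is given and cannot be renormed, so the simplex has to be matched with its support functionals.

Let $Y$ be infinite-dimensional and $\delta>0$. Choose a biorthogonal system $(y_s,y_s^*)_s$ in $Y\times Y^*$, scaled so that $\|y_\emptyset\|=\|y_\emptyset^*\|=1$ and $\|y_s^*\|=\delta2^{-|s|}$ for $s\neq\emptyset$. The map $h(t)=\sum_{n\geq0}y^*_{t|n}$ is norm-continuous on $\Delta$, and $\|h(t)\|\leq1+\delta$. Let $Y_\delta$ be $Y$ with the norm
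$$|y|=\max\Big\{\frac{\|y\|}{1+2\delta},\ \max_{t\in\Delta}|h(t)(y)|\Big\}.$$
Thus $(1+2\delta)^{-1}\|y\|\leq|y|\leq(1+\delta)\|y\|$. We keep $\|\cdot\|$ for the original norms of $Y$ and $Y^*$. For $\nu\in\mathcal M(\Delta)$ put $H\nu=\int h\,d\nu$, and note that $(H\nu)(y_s)=\nu([s])$. By the Hahn--Banach theorem, each $w\in B_{Y_\delta^*}$ can be written as
\begin{equation}\label{eq:ball}
w=y^*+H\nu\quad\text{with}\quad(1+2\delta)\|y^*\|+\|\nu\|\leq1.
\end{equation}
Finally, fix positive numbers $\eta_n\to0$ such that $\sum_{s\neq\emptyset}\eta_{|s|-1}\|y_s\|\leq\delta$.

\begin{lemma}\label{lem:test}
Let $Z$ be a Banach space and $m$ a $Z$-valued Borel measure on $\Delta$ with $\|m(A)\|\leq\lambda(A)$ for all $A$. Let $g\colon\Delta\to B_{Z^*}$ satisfy $\|g(t)-g(t')\|\leq\eta_n$ whenever $t|n=t'|n$. Put $g_s=g(s000\ldots)$ and assume that
\begin{equation}\label{eq:norming}
\lim_n\sum_{|s|=n}g_s\big(m([s])\big)=1.
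\end{equation}
Then $u=\sum_sm([s])\otimes y_s^*$ belongs to the unit ball of $Z\pten Y_\delta^*$. If $\widehat u$ has a representation of cost at most $1$, then there are $z_k\in B_Z$ and $\nu_k\in\mathcal M(\Delta)$ with $\sum_k\|\nu_k\|\leq1$ and $m([s])=\sum_k\nu_k([s])z_k$ for all $s$.
\end{lemma}

\begin{proof}
The series defining $u$ converges absolutely, because $\sum_{|s|=n}\|m([s])\|\leq1$. By additivity of $m$,
$$\sum_{|s|\leq n}m([s])\otimes y_s^*=\sum_{|s|=n}m([s])\otimes\sum_{k=0}^ny^*_{s|k}.$$
For $t\in[s]$, the inner sum differs from $h(t)\in B_{Y_\delta^*}$ by at most $\delta2^{-n}$ in the original norm. Letting $n\to\infty$ gives $\|u\|_\pi\leq1$.

Put $v_\emptyset=g_\emptyset$ and $v_s=g_s-g_{s|(|s|-1)}$ for $s\neq\emptyset$, so that $\|v_s\|\leq\eta_{|s|-1}$. The operator $S\colon Y^*\to Z^*$ given by $Sw=\sum_sw(y_s)v_s$ satisfies $\|Sw\|\leq(1+\delta)\|w\|$ and $S(h(t))=\lim_ng_{t|n}=g(t)$. For $w$ as in \eqref{eq:ball} we get
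$$\|Sw\|\leq(1+\delta)\|y^*\|+\|\nu\|\leq1-\delta\|y^*\|.$$
So $\|Sw\|\leq1$, and equality forces $w=H\nu$ with $\|\nu\|\leq1$.

Suppose that $\sum_k\alpha_kz_k\otimes w_k$ represents $\widehat u$, where $\alpha_k>0$, $\sum_k\alpha_k\leq1$, $z_k\in B_Z$ and $w_k\in B_{Y_\delta^*}$. Then $m([s])=\widehat u(y_s)=\sum_k\alpha_kw_k(y_s)z_k$. The sum in \eqref{eq:norming} equals $\sum_{|s|\leq n}v_s(m([s]))$. Hence, by absolute convergence,
$$1=\sum_sv_s\big(m([s])\big)=\sum_k\alpha_k(Sw_k)(z_k).$$
It follows that $\|Sw_k\|=1$ for all $k$. Thus $\alpha_kw_k=H\nu_k$ with $\|\nu_k\|\leq\alpha_k$, and $m([s])=\sum_k\nu_k([s])z_k$.
\end{proof}

Call $u\in X^*\pten W$ an \emph{obstruction} if $\|u\|_\pi\leq1$ and $Ju$ has no representation of cost at most $1$. In that case $u\notin\NA(X^*\pten W)$ and $Ju\notin\NAnu(X,W)$, whether or not the AP is present.

\begin{prop}\label{prop:nec}\leavevmode
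\begin{itemize}
\item[(1)] If $X$ fails \textup{(wCE)}, then $X^*\pten Y_\delta^*$ contains an obstruction for every infinite-dimensional $Y$ and every $\delta>0$.
\item[(2)] If $X$ is Asplund and fails \textup{(CE)}, then $X^*\pten\mathcal M(\Delta)$ contains an obstruction.
\end{itemize}
\end{prop}

\begin{proof}
Enlarge a separable subspace witnessing the failure to a subspace $E$ as in Lemma~\ref{lem:SY}. If $u\in E^*\pten W$ is an obstruction, then so is $(\varphi\otimes\mathrm{Id})u$, because the corresponding operator extends $Ju$. So we may assume that $X$ is separable.

(1) If $X^*$ is not separable, let $V=X$ and give $\Ext(B_{X^*})$ the $w^*$-topology. If $X^*$ is separable, let $V\subset X^{**}$ witness the failure of (wCE) and give $\Ext(B_{X^*})$ the norm topology. In both cases $\Ext_V(B_{X^*})$ is not essentially countable; in the first case this is Lemma~\ref{lem:rode}. Also, $\Ext(B_{X^*})$ is Polish by (F3), and $(x^*,v)\mapsto v(x^*)$ is continuous on $\Ext(B_{X^*})\times(B_V,\|\cdot\|)$. Therefore
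$$P=\{(x^*,v)\in\Ext(B_{X^*})\times B_V\colon v(x^*)=1\}$$
is Polish. Apply Lemma~\ref{lem:cantor} to the two coordinate maps and the numbers $\eta_n$ fixed above, and write $c=(f,g)$.

Define $m$ as in Lemma~\ref{lem:rigid}. We have $v(m(A))=\int_Av(f(t))\,d\lambda$ for $v\in V$. This is the definition of $m$ in the first case, and in the second case $f$ is Bochner integrable. Since $g(t)(f(t))=1$ for all $t$, the sum in \eqref{eq:norming} differs from $1$ by at most $\eta_n$. By Lemmas~\ref{lem:test} and~\ref{lem:rigid}, the tensor $\sum_sm([s])\otimes y_s^*$ is an obstruction.

(2) Now $X^*$ is separable. Lemma~\ref{lem:cantor} with $P=(\Ext(B_{X^*}),\|\cdot\|)$ gives a norm-continuous $f$ as in Lemma~\ref{lem:rigid}. It is a unit vector of $L_1(\lambda;X^*)\equiv X^*\pten L_1(\lambda)$. Its image $u$ in $X^*\pten\mathcal M(\Delta)$ satisfies $(Ju)(x)=f(\cdot)(x)\lambda$, so $u$ is an obstruction by Lemma~\ref{lem:rigid}.
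\end{proof}

\subsection{The characterizations}
We can now prove the main theorem. Let $\mathcal H$ be the space $Y_\delta$ obtained from $Y=\ell_2$ and $\delta=1$. It is isomorphic to $\ell_2$ and does not depend on $X$.

\begin{theorem}\label{thm:main}
For a Banach space $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ has \textup{(CE)}.
\item[(ii)] For every $Y$, each $T\in\mathcal I(X,Y^*)$ has a nuclear representation of cost $\|T\|_{\mathcal I}$.
\item[(iii)] $\NAnu(X,W)=\mathcal N(X,W)$ for every $W$ which is $1$-complemented in $W^{**}$.
\item[(iv)] $\NAnu(X,Y^*)=\mathcal N(X,Y^*)$ for every $Y$.
\item[(v)] $\NA(X^*\pten Y^*)=X^*\pten Y^*$ for every $Y$ such that $X^*$ or $Y^*$ has the AP.
\item[(vi)] $\NA(X^*\pten Y^*)=X^*\pten Y^*$ for $Y=\mathcal H$ and for $Y=C(\Delta)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Proposition~\ref{prop:suff}. Assume (ii) and let $T\in\mathcal N(X,W)$. As an operator into $W^{**}$ it has a representation of cost at most $\|T\|_{\mathrm{nu}}$, and composing with a norm-one projection onto $W$ gives (iii). Dual spaces are $1$-complemented in their biduals, so (iii)$\Rightarrow$(iv). Next, (iv)$\Rightarrow$(v) because $J$ is then an isometry, and (v)$\Rightarrow$(vi) because $\mathcal H^*$ and $\mathcal M(\Delta)$ have the AP. Finally, assume (vi). By Proposition~\ref{prop:nec}(1), $X$ has (wCE), so it is Asplund. By Proposition~\ref{prop:nec}(2), it has (CE).
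\end{proof}

\begin{theorem}\label{thm:asplund}
For a Banach space $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ has \textup{(wCE)}.
\item[(ii)] $\NAnu(X,Y^*)=\mathcal N(X,Y^*)$ for every Asplund space $Y$.
\item[(iii)] $\NAnu(X,W)=\mathcal N(X,W)$ for every reflexive space $W$.
\item[(iv)] $\NA(X^*\pten\mathcal H^*)=X^*\pten\mathcal H^*$.
\end{itemize}
If these conditions fail, then every infinite-dimensional space $Y$ has equivalent norms, arbitrarily close to the original one, for which $\NAnu(X,Y^*)\neq\mathcal N(X,Y^*)$ and $\NA(X^*\pten Y^*)\neq X^*\pten Y^*$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:suff} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Proposition~\ref{prop:nec}(1) gives (iv)$\Rightarrow$(i) and the last assertion.
\end{proof}

\begin{cor}\label{cor:multi}
If $X_1,\dots,X_N$ have \textup{(CE)} and $Y$ is arbitrary, then every integral multilinear form on $X_1\times\dots\times X_N\times Y$ has a nuclear representation whose cost equals its integral norm.
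\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}(ii) to $X_1$ and $X_2\iten\cdots\iten X_N\iten Y$. The form becomes $\sum_nx_n^*\otimes T_n$, where $\|x_n^*\|=1$ and $\sum_n\|T_n\|_{\mathcal I}$ is its integral norm. Now use induction on $N$.
\end{proof}

Let us compare these statements with the earlier ones.

\begin{rem}\label{rem:compare}\leavevmode
\begin{itemize}
\item[(1)] A real space $X$ is \emph{III-polyhedral} if all $w^*$-cluster points of $\Ext(B_{X^*})$ have norm less than one (see \cite{FV}). Such a space has (CE). Indeed, if $E\subset X$ is separable and $\Ext(B_{E^*})$ is uncountable, then some sequence of distinct points of this set $w^*$-converges to a point of the set. Extend its terms by (F2). Any $w^*$-cluster point of the extensions has norm one, a contradiction. Thus Theorem~\ref{thm:main} contains \cite[Theorem 3.4]{HKMR}, and the inductive step of Corollary~\ref{cor:multi} contains \cite[Theorem 3.3]{HKMR}.
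\item[(2)] A predual of $\ell_1(\Gamma)$ satisfies (vi), so it has (CE), and so do its subspaces. Thus Theorem~\ref{thm:main} also contains \cite[Theorem 3.4]{GGR}. We do not know whether every space with (CE) embeds isometrically in such a predual.
\item[(3)] The Euclidean plane fails (wCE). Hence $\ell_2^2\pten\mathcal H^*$, which is isomorphic to a Hilbert space, contains a non-attaining tensor. In the reflexive examples of \cite{HKMR,Jung} both factors are infinite-dimensional.
\end{itemize}
\end{rem}

The next class in the scale of \cite{FV} consists of the \emph{IV-polyhedral} spaces, for which $x^*(x)<1$ whenever $x\in S_X$ and $x^*$ is a $w^*$-cluster point of $\Ext(B_{X^*})$. Remark~\ref{rem:compare}(1) does not extend to them. Polyhedral renormings with uncountably many extreme functionals are known (see \cite{Liv} and its references). The point of the following one is that it has (wCE).

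\begin{example}\label{ex:c0}
There is a IV-polyhedral renorming $X$ of real $c_0$ which has (wCE) and fails (CE). Consequently, $\NA(X^*\pten Y^*)=X^*\pten Y^*$ for every Asplund space $Y$, but not for $Y=C(\Delta)$. By Remark~\ref{rem:compare}, $X$ is neither II-polyhedral nor isometric to a subspace of a predual of $\ell_1(\Gamma)$.
\end{example}

\begin{proof}
Let $a_n=\frac1{(e-1)n!}$ and $\tau_n=\sum_{k>n}a_k$, so that $\sum_{n\geq1}a_n=1$ and $\tau_n/a_n\to0$. For $t\in\{-1,1\}^\N$, $n\geq2$ and distinct $i,j\leq n$, define elements of $\ell_1$ by
$$p_t=\sum_kt_ka_ke_k,\qquad p_{t|n,i,j}=\sum_{k\leq n}t_ka_ke_k+a_n(t_ie_i-t_je_j).$$
Then $\|p_t\|_1=1$, $\|p_{t|n,i,j}\|_1=1-\tau_n$ and $\|p_t-p_{t|n,i,j}\|_1\leq2a_n+\tau_n$. Let $D$ consist of all these points together with $0$ and the points $\pm e_n/2$. This set is symmetric and $w^*$-compact, and its $w^*$-cluster points are $0$ and the $p_t$. Let $X$ be $c_0$ with the equivalent norm $x\mapsto\max_{d\in D}d(x)$. Then $B_{X^*}$ is the $w^*$-closed convex hull of $D$, and $\Ext(B_{X^*})\subset D$ by Milman's theorem.

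Regard $t$ as an element of $X^{**}=\ell_\infty$. We have $t(p_t)=1$ and $t(d)<1$ for all other $d\in D$. Each $b\in B_{X^*}$ is the barycentre of a probability $\mu$ on $D$, and $t(b)=\int t\,d\mu$ by dominated convergence. So $t$ exposes $p_t$ in $B_{X^*}$, and $X$ fails (CE).

Suppose that $v\in B_{X^{**}}$ and $v(p_t)=1$. From $v(p_{t|n,i,j})\leq1$ we get
$$t_iv_i-t_jv_j\leq\|v\|_\infty\,\tau_n/a_n.$$
Letting $n\to\infty$ shows that $t_iv_i$ does not depend on $i$, and hence $v=t$. A separable subspace $V\subset\ell_\infty$ contains only countably many sign sequences, so $\Ext_V(B_{X^*})$ contains only countably many $p_t$. The rest of $D$ is countable, so $X$ has (wCE). Since $t\notin c_0$, no $p_t$ attains its norm on $X$, and $X$ is IV-polyhedral. The assertions on tensors follow from Theorem~\ref{thm:asplund} and Proposition~\ref{prop:nec}(2), as $X^*$ has the AP.
\end{proof}

\section{Norm-attainment and density for arbitrary range spaces}\label{sec:range}

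We now allow the second factor to be any Banach space. Both theorems of this section use a discrete form of Lemma~\ref{lem:rigid}.

\begin{lemma}\label{lem:discrete}
Let $(z_n)_{n\in N}$ be a finite or countable family of pairwise non-proportional extreme points of $B_Z$, and let $a_n>0$ with $\sum_na_n=1$. Suppose that
$$\sum_na_nz_n\otimes e_n=\sum_k\alpha_k\zeta_k\otimes b_k\quad\text{in }Z\pten\ell_1(N),$$
where $\alpha_k>0$, $\sum_k\alpha_k\leq1$, $\zeta_k\in B_Z$ and $\|b_k\|_1\leq1$. Then each $b_k$ belongs to $\T e_n$ for some $n$, and every $n\in N$ occurs.
\end{lemma}

\begin{proof}
We have $a_nz_n=\sum_k\alpha_kb_k(n)\zeta_k$, so $a_n\leq\sum_k\alpha_k|b_k(n)|$. Summing over $n$ shows that all these inequalities are equalities and that $\|b_k\|_1=1$. By (F1), $\zeta_k\in\T z_n$ whenever $b_k(n)\neq0$. For a given $k$ this can happen for only one $n$. Every $n$ occurs because $a_nz_n\neq0$.
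\end{proof}

In the next theorem $Z$ is not assumed to be a dual space. The hyperplane used at the end of the proof is in the spirit of the known examples of finite sets without generalized centres (see \cite{Ves}).

\begin{theorem}\label{thm:l1}
For a Banach space $Z$, the following are equivalent.
\begin{itemize}
\item[(i)] $Z$ is isometric to $\ell_1(\Gamma)$ for some set $\Gamma$.
\item[(ii)] $\NA(Z\pten W)=Z\pten W$ for every $W$.
\item[(iii)] $\NA(Z\pten W)=Z\pten W$ for every separable $W$ with the AP.
\end{itemize}
In particular, $\NAnu(X,W)=\mathcal N(X,W)$ for all $W$ if and only if $X^*\equiv\ell_1(\Gamma)$ for some $\Gamma$.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is \cite[Proposition 3.6]{DJRR}, and (ii)$\Rightarrow$(iii) is trivial. The last assertion follows from the equivalence, since $J$ is an isometry under the AP. Assume (iii).

\emph{Claim. $B_Z$ is the closed convex hull of its extreme points.}
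It suffices to prove this for each non-empty face $F=\{z\in B_Z\colon z^*(z)=1\}$ with $z^*\in S_{Z^*}$, because these faces cover $S_Z$. We use two facts from \cite[Chapters 2 and 3]{Bou}. A closed bounded convex set has the RNP if every measure on the Lebesgue space whose averages lie in the set has a Bochner density. A closed bounded convex set with the RNP is the closed convex hull of its extreme points.

We may take $(\Delta,\lambda)$ as the Lebesgue space. Let $m$ be a measure with $m(A)\in\lambda(A)F$ for all Borel sets $A$. Lemma~\ref{lem:test} applies with $Y_\delta=\mathcal H$ and the constant function $g=z^*$. By (iii), the tensor $u$ of that lemma has a representation of cost at most $1$. So $m=\sum_k\nu_k(\cdot)z_k$ with $z_k\in B_Z$ and $\sum_k\|\nu_k\|\leq1$, first on the sets $[s]$ and then on all Borel sets. Let $h_k$ be the density of the absolutely continuous part of $\nu_k$. As $m\ll\lambda$, the function $\sum_kh_kz_k$ is a Bochner density of $m$. This proves the claim.

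Let $\Gamma$ contain one point from each $\T$-orbit in $\Ext(B_Z)$. By the claim, the natural map $Q\colon\ell_1(\Gamma)\to Z$ sends the unit ball onto a dense subset of $B_Z$, so it is a metric quotient map. If $Q$ is injective, then (i) holds. Otherwise, after rotating and normalizing, we find $(z_n)_{n\in N}$ and $(a_n)_{n\in N}$ as in Lemma~\ref{lem:discrete} with $\sum_na_nz_n=0$.

Let $\psi(w)=\sum_j2^{-j}w_j$ for $w\in c_0$. Then $\|\psi\|=1$ and $|\psi|<1$ on $B_{c_0}$. The space
$$W=\Big\{(b,w)\in\ell_1(N)\oplus_\infty c_0\colon\sum_nb(n)=\psi(w)\Big\}$$
is separable and has the AP. For $w$ with $\psi(w)=1$, put
$$u=\sum_na_nz_n\otimes(e_n,w)\in Z\pten W.$$
This tensor does not depend on $w$, because $\sum_na_nz_n=0$. Letting $\|w\|\to1$ gives $\|u\|_\pi\leq1$. By (iii), $u=\sum_k\alpha_k\zeta_k\otimes(b_k,w_k)$ with $\alpha_k>0$, $\sum_k\alpha_k\leq1$, $\zeta_k\in B_Z$ and $(b_k,w_k)\in B_W$. Project $W$ to $\ell_1(N)$ and apply Lemma~\ref{lem:discrete}. We obtain $|\psi(w_k)|=|\sum_nb_k(n)|=1$, although $w_k\in B_{c_0}$. This contradiction shows that $Q$ is injective.
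\end{proof}

We turn to density. By \cite[Theorem 2.3]{HKMR}, $\NAnu(X,Y^*)$ is norm-dense in $\mathcal I(X,Y^*)$ when $X\iten Y$ contains no copy of $\ell_1$. The non-density example in \cite[Theorem 5.1]{DJRR} concerns tensors and rests on a failure of the AP. To obtain an example with the AP, and hence one for nuclear operators, we use a norm of the type introduced by Read \cite{Read}. The argument with signs in the next lemma comes from the work on such norms \cite{KLMW}; see \cite{Mar} for a closely related property of norm-attaining functionals. We prove the form that we need.

\begin{lemma}\label{lem:read}
For every $\varepsilon>0$ there is a norm $p$ on $c_0$, with $\|\cdot\|_\infty\leq p\leq(1+\varepsilon)\|\cdot\|_\infty$, such that $R_\varepsilon=(c_0,p)$ has the following property. If $x_1,\dots,x_r\in S_{R_\varepsilon}$ are pairwise non-proportional and $f_i\in B_{R_\varepsilon^*}$ satisfy $f_i(x_i)=1$, then $f_1,\dots,f_r$ are linearly independent.
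\end{lemma}

\begin{proof}
Let $(u_k)$ be a dense sequence in $B_{\ell_1}$ with $u_k$ supported in $\{1,\dots,k\}$. Split $\N$ into infinite sets $N_k$ and put $v_k=u_k+\sum_{j\in N_k}2^{-j}e_j$. Then $\|v_k\|_1\leq2$ and $\|v_k-u_k\|_1\to0$, so every point of $B_{\ell_1}$ is the limit of a subsequence of $(v_k)$. Define
$$p(x)=\|x\|_\infty+\varepsilon\sum_k4^{-k}|v_k(x)|.$$
This embeds $R_\varepsilon$ isometrically in $c_0\oplus_1\ell_1$. By the Hahn--Banach theorem,
$$f_i=\phi_i+\varepsilon\sum_k4^{-k}\sigma_{i,k}v_k\quad\text{with }\|\phi_i\|_1\leq1\text{ and }|\sigma_{i,k}|\leq1.$$
The equality $f_i(x_i)=p(x_i)$ forces $\phi_i(x_i)=\|x_i\|_\infty$ and $\sigma_{i,k}v_k(x_i)=|v_k(x_i)|$. In particular, $\phi_i$ is finitely supported.

Suppose that $\sum_ic_if_i=0$, and put $\beta_k=\sum_ic_i\sigma_{i,k}$. Then $\sum_l4^{-l}\beta_lv_l$ is finitely supported. For $j\in N_k$, its $j$-th coordinate is $4^{-k}\beta_k2^{-j}+O(4^{-j})$. Letting $j\to\infty$ in $N_k$ gives $\beta_k=0$. By density and homogeneity,
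$$\sum_ic_i\,\overline{\sgn v(x_i)}=0\quad\text{whenever }v\in\ell_1\text{ and }v(x_i)\neq0\text{ for all }i.$$
Fix $i_0$. Choose $v$ which vanishes at $x_{i_0}$ and at no other $x_i$, and choose $v'$ with $v'(x_{i_0})=1$. Apply the last identity to $v\pm\tau v'$, let $\tau\downarrow0$ and subtract. This gives $c_{i_0}=0$.
\end{proof}

\begin{theorem}\label{thm:nondense}
Let $Z$ be an $n$-dimensional space which is not isometric to $\ell_1^n$. Then $\NA(Z\pten R_\varepsilon)$ is not dense in $Z\pten R_\varepsilon$ for all small $\varepsilon>0$. In particular, $\NAnu(\ell_2^2,W)$ is not dense in $\mathcal N(\ell_2^2,W)$ for some renorming $W$ of $c_0$.
\end{theorem}

\begin{proof}
First, every non-zero $u\in\NA(Z\pten R_\varepsilon)$ has an optimal representation with at most $n$ terms. Indeed, let $u=\sum_k\alpha_k\zeta_k\otimes w_k$ be optimal, with $\alpha_k>0$ and unit vectors $\zeta_k$ and $w_k$. Take a bilinear form $B$ of norm one with $B(u)=\|u\|_\pi$. Then $B(\zeta_k,w_k)=1$ for all $k$, and the functionals $B(\zeta_k,\cdot)$ lie in a space of dimension at most $n$. By Lemma~\ref{lem:read}, the $w_k$ lie in at most $n$ orbits of $\T$. Grouping the terms in each orbit does not increase the cost.

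The set $\Ext(B_Z)$ contains a basis of $Z$. It is not the $\T$-orbit of this basis, since $Z\not\equiv\ell_1^n$. So there are pairwise non-proportional extreme points $z_0,\dots,z_n$ which span $Z$. Put
$$u_0=\frac1{n+1}\sum_{j=0}^nz_j\otimes e_j\in Z\otimes\ell_1^{n+1}.$$
Let $c$ be the least cost of a representation of $u_0$ with $n$ terms, which exists by compactness. By Lemma~\ref{lem:discrete}, $c>1$. Suppose that $(1+\varepsilon)^2<c$. Finite-dimensional spaces embed almost isometrically in $c_0$, so there is $A\colon\ell_1^{n+1}\to R_\varepsilon$ with $\|b\|_1\leq p(Ab)\leq(1+\varepsilon)^2\|b\|_1$. Then $u=(\mathrm{Id}\otimes A)u_0$ satisfies $\|u\|_\pi<c$.

Assume that $u$ is the limit of norm-attaining tensors $u^k$. Write $u^k=\sum_{i=1}^n\zeta_i^k\otimes w_i^k$ with $\|\zeta_i^k\|=1$ and $\sum_ip(w_i^k)=\|u^k\|_\pi$. Passing to a subsequence, we have $\zeta_i^k\to\zeta_i$, and then $\sum_i\zeta_i\otimes w_i^k\to u$. A functional $z^*$ vanishing at all $\zeta_i$ satisfies $(z^*\otimes\mathrm{Id})u=0$, so it vanishes at all $z_j$ and is zero. Hence $(\zeta_i)$ is a basis of $Z$.

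Let $(\zeta_i^*)$ be the dual basis and $b_i=(\zeta_i^*\otimes\mathrm{Id})u_0$. Then $u_0=\sum_i\zeta_i\otimes b_i$ and $w_i^k\to Ab_i$. Therefore
$$c\leq\sum_i\|b_i\|_1\leq\sum_ip(Ab_i)=\lim_k\|u^k\|_\pi=\|u\|_\pi<c,$$
a contradiction.
\end{proof}

\section{The approximation property and norm-attaining tensors}\label{sec:AP}

No approximation hypothesis appears in statements (ii)--(iv) of Theorem~\ref{thm:main}, and one may ask whether it is needed in (v). We show that it is. The probabilistic estimate and the telescoping identity below are adapted from Davie's construction of a space without the AP \cite{Dav}. What we add is the choice of the space $X$.

\begin{theorem}\label{thm:AP}
There are subspaces $X$ and $Y$ of $c_0$ such that $\NA(X^*\pten Y^*)\neq X^*\pten Y^*$.
\end{theorem}

\begin{proof}
Let $G_k$ be the group $\{-1,1\}^{4k}$ and $I_k$ a set with $2^k$ elements, all these sets being disjoint. Put $G=\bigcup_kG_k$. For $k\geq2$ and $i\in I_k$, choose a character of $G_{k-1}$, a character of $G_k$ and a sign, all uniformly and independently. Let $z_i\in c_0(G)$ equal the first character on $G_{k-1}$, the sign times the second character on $G_k$, and zero elsewhere. Put
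$$\kappa_k(g,h)=2^{-k}\sum_{i\in I_k}z_i(g)z_i(h)\qquad(g,h\in G).$$

For distinct $g,h\in G_{k-1}\cup G_k$, the summands are independent symmetric signs. By Hoeffding's inequality, the probability that $|\kappa_k(g,h)|>2^{-k/4}$ for some such pair is at most $8\cdot16^{2k}\exp(-2^{k/2-1})$. The probability that two of the characters of $G_k$ attached to $I_k\cup I_{k+1}$ coincide is at most $9\cdot4^{-k}$. Both bounds are summable. By the Borel--Cantelli lemma we can fix a choice and $k_0\geq2$ such that, for $k\geq k_0$,
\begin{itemize}
\item[(a)] the restrictions $z_i|_{G_k}$, $i\in I_k\cup I_{k+1}$, are pairwise orthogonal;
\item[(b)] $|\kappa_k(g,h)|\leq2^{-k/4}$ for all distinct $g,h\in G$.
\end{itemize}
From now on $k\geq k_0$. Let $Y\subset c_0(G)$ be the closed span of the $z_i$ with $i\in\bigcup_{k\geq k_0}I_k$, and let $\delta_g\in B_{Y^*}$ be evaluation at $g$.

By (a), for $i\in I_k\cup I_{k+1}$ the functional
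\begin{equation}\label{eq:biorth}
z_i^*=\frac1{|G_k|}\sum_{g\in G_k}z_i(g)\delta_g\in B_{Y^*}
\end{equation}
equals $1$ at $z_i$ and $0$ at every other $z_j$ in the spanning family. So $z_i^*$ does not depend on which admissible $k$ is used. Put $\beta_k=2^{-k}\sum_{i\in I_k}z_i\otimes z_i^*$. Using \eqref{eq:biorth} for both $I_k$ and $I_{k+1}$, we get
\begin{equation}\label{eq:telescope}
\beta_{k+1}-\beta_k=\frac1{|G_k|}\sum_{g\in G_k}d_g\otimes\delta_g,\qquad d_g=\kappa_{k+1}(g,\cdot)-\kappa_k(g,\cdot)\in Y.
\end{equation}
For $g\in G_k$ we have $d_g(g)=0$, so (b) gives $\|d_g\|_\infty\leq\alpha_k/2$, where $\alpha_k=4\cdot2^{-k/4}$.

Let $\Lambda=\bigcup_{k\geq k_0}(I_k\cup G_k)$. Put $p_i=(1-\frac1k)z_i$ for $i\in I_k$, and $p_g=d_g/\alpha_k$ for $g\in G_k$. Then $\|p_j\|<1$ for all $j\in\Lambda$, and each point of $G$ lies in the support of only finitely many $p_j$. Hence $R\xi=(\xi(p_j))_{j\in\Lambda}$ defines an operator from $\ell_1(G)$ to $c_0(\Lambda)$. Let $X$ be the closure of its range. Then $R^*\colon X^*\to\ell_\infty(G)$ is injective, and the coordinate functionals $x_j^*\in B_{X^*}$ satisfy $R^*x_j^*=p_j$. Each $x^*\in B_{X^*}$ is the restriction of some $b\in B_{\ell_1(\Lambda)}$, so $R^*x^*=\sum_jb_jp_j$ belongs to $Y$ and has norm less than one. Thus $B(x^*,y^*)=y^*(R^*x^*)$ is a bilinear form with
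\begin{equation}\label{eq:strict}
|B(x^*,y^*)|<1\qquad(x^*\in B_{X^*},\ y^*\in B_{Y^*}).
\end{equation}

Define
$$u_k=\frac{2^{-k}}{1-1/k}\sum_{i\in I_k}x_i^*\otimes z_i^*,$$
so that $(R^*\otimes\mathrm{Id})u_k=\beta_k$. The map $R^*\otimes\mathrm{Id}$ is injective on the algebraic tensor product. Hence \eqref{eq:telescope} yields
$$u_{k+1}-u_k=\frac{\alpha_k}{|G_k|}\sum_{g\in G_k}x_g^*\otimes\delta_g,$$
and $\|u_{k+1}-u_k\|_\pi\leq\alpha_k$. So $(u_k)$ converges to some $u\in X^*\pten Y^*$. Since $\|u_k\|_\pi\leq(1-1/k)^{-1}$ and $B(u_k)=1$, we have $\|u\|_\pi\leq1$ and $B(u)=1$. By \eqref{eq:strict}, $u$ has no representation of cost at most $1$.
\end{proof}

\begin{rem}
Real subspaces of $c_0$ are II-polyhedral by (F2). So the AP cannot be removed from \cite[Theorem 3.4]{HKMR}, from \cite[Theorem 3.4]{GGR}, or from Theorem~\ref{thm:main}(v). Moreover, \eqref{eq:strict} shows that $u$ is not the Bochner integral of $x^*\otimes y^*$ against any probability measure on $B_{X^*}\times B_{Y^*}$. Thus $u$ is not even integral projective norm-attaining in the sense of \cite{ADGJR}. As $X^*$ and $Y^*$ are separable, the AP is also needed in \cite[Corollary 4.7]{HKMR}.
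\end{rem}

\end{document}
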